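\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fV}{\mathsf{V}}
\newcommand{\tM}{\mathtt{M}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{Growth of Sobolev norms in linear Schr\"odinger equations\\ from one almost monotone observable}
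\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\im\pa_t\psi=(K_0+V(t))\psi$, where the eigenvalues of $K_0$ differ by integers and $V(t)$ is a $2\pi$-periodic operator of order zero. Maspero proved that a Mourre estimate for the resonant average of $V$ produces solutions whose $\cH^r$-norm grows like $t^r$, and that this persists under small perturbations of $V$. We give a short proof of his theorem, which needs neither a normal form nor local energy decay. It consists in showing that one explicit bounded observable increases along the flow, up to an integrable error. The same argument gives the growth for an open dense set of initial data.
\end{abstract}

\section{Introduction}

This paper is about unbounded orbits of the Schr\"odinger equation
\begin{equation}\label{eq1}
\im\pa_t\psi=K_0\psi+V(t)\psi
\end{equation}
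in the spaces $\cH^r=D(K_0^r)$. The operator $K_0$ is positive, its eigenvalues differ by integers, and $V(t)$ is selfadjoint, of order zero and $2\pi$-periodic. Maspero \cite{Mas22} calls $V$ a \emph{transporter} when \eqref{eq1} has an unbounded orbit in every $\cH^r$, $r>0$. He proved that this is the case if the \emph{resonant average}
\begin{equation}\label{res.av}
\la V\ra:=\frac1{2\pi}\int_0^{2\pi}e^{\im sK_0}\,V(s)\,e^{-\im sK_0}\,\di s
\end{equation}
satisfies a Mourre estimate, with a conjugate operator $A$ of order one, on an interval which meets its spectrum in positive measure. He obtained the optimal rate $t^r$, both for $V$ and for all nearby potentials. Our aim is to prove this theorem by a much shorter argument.

The proof in \cite{Mas22} has three stages. A normal form, with a number of steps depending on $r$, makes the equation autonomous up to a regularizing remainder. Mourre's theorem \cite{Mourre} and commutator expansions of high order then give fast local energy decay for the autonomous part. Finally the remainder is restored by integrating backwards from $t=+\infty$.

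We start from the remark that no decay is needed. If a \emph{fixed fraction} of the mass of a solution lies at frequencies $K_0\gtrsim t$, then $\norm{\psi(t)}_r\gtrsim t^r$ for all $r>0$, whatever the rest of the mass does. We detect such a fraction, in the interaction picture, with the observable
\begin{equation}\label{intro.Phi}
\Phi_t=g(H)\,\chi(A/t)\,g(H).
\end{equation}
Here $H$ is the resonant average, $g$ localizes where the Mourre estimate holds, and $\chi$ is a smooth increasing step vanishing near the origin. Along the averaged flow $e^{-\im tH}$, the Mourre estimate bounds the derivative of $\Phi_t$ from below by $-Ct^{-2}$.

The difficulty is that the true flow does not commute with $g(H)$. However, $\Phi_t$ sees only frequencies $K_0\gtrsim t$, where each commutator with an operator of order zero gains a factor $t^{-1}$. After one integration by parts in time, the error made by averaging contains two commutators, or one commutator and one time derivative. It is therefore $O(t^{-2})$ as well, hence integrable. So the mass seen by $\Phi_t$ at one large time is almost entirely retained forever, and a virial computation shows that there is such mass. At most two commutators of $\Phi_t$ are ever taken, and $r$ enters only in the last line.

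We end with a discussion of earlier work. Unbounded orbits for linear time dependent Schr\"odinger equations go back to Bourgain \cite{Bou} on the torus and to Delort \cite{Del} for bounded perturbations of the harmonic oscillator; further examples are in \cite{BGMR1,Mas19,FR}. The abstract setting comes from \cite{BGMR2}. The criterion of \cite{Mas22} was used in \cite{Mas23,LMR} to show that generic classical perturbations of the oscillator in dimensions one and two are transporters. Both papers rely on the three stages described above. Direct positive commutator arguments appear in \cite{MM,Rot}, for equations with transport terms of order one.

Our tools are classical. Observables like \eqref{intro.Phi} are the propagation observables of Sigal and Soffer \cite{SS}; see \cite{HSS,DG}, and \cite{Ada,Ski} for time periodic scattering. One of them is used in \cite[Appendix C]{Mas22} to prove decay for the autonomous equation. Our integration by parts is first order averaging: it is the linearization of the first normal form step in \cite{Mas23}. The contribution here is to apply the observable to the time dependent equation itself, by means of Lemma \ref{lem:double}, and to use it to retain mass rather than to prove decay.

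\section{The abstract result}

Let $K_0$ be a selfadjoint, strictly positive operator with compact resolvent on a Hilbert space $\cH$, which is then separable. Let $\cH^r$, $r\in\R$, be the associated scale, with norms $\norm{u}_r=\norm{K_0^ru}_0$, and let $\cH^\infty=\bigcap_r\cH^r$. We write $\norm{\cdot}$ for the operator norm on $\cH=\cH^0$, and $\T=\R/2\pi\Z$.

\medskip\noindent
{\bf Assumption I: Commutator calculus.} For each $m\in\Z$ we are given a Fr\'echet space $\cA_m$, continuously embedded in $\bigcap_{s\in\R}\cL(\cH^s,\cH^{s-m})$. Its seminorms $\wp^m_j$ are filtering, that is, any two of them are bounded by a multiple of a third. Moreover:
\begin{itemize}
\item[(i)] $K_0^m\in\cA_m$;
\item[(ii)] the commutator is a continuous map $\cA_m\times\cA_n\to\cA_{m+n-1}$.
\end{itemize}

\noindent
{\bf Assumption II: The unperturbed flow.}
\begin{itemize}
\item[(i)] $\sigma(K_0)\subseteq\N+\lambda$ for some $\lambda\ge0$.
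\item[(ii)] For $B\in\cA_0$, the map $\tau\mapsto B(\tau):=e^{\im\tau K_0}Be^{-\im\tau K_0}$ is continuous from $\R$ to $\cA_0$. For each $j$ there are $N$ and $C$, independent of $B$, with $\sup_\tau\wp^0_j(B(\tau))\le C\wp^0_N(B)$.
\end{itemize}

\noindent
{\bf Assumption III: The potential.} The map $V\in C^0(\T,\cA_0)$ has selfadjoint values, and there is an interval $I_0$ with the following properties.
\begin{itemize}
\item[(i)] The set $\sigma(\la V\ra)\cap I_0$ has positive Lebesgue measure.
\item[(ii)] For some selfadjoint $A\in\cA_1$, some $g_{I_0}\in C_c^\infty(\R,\R_{\ge0})$ equal to $1$ on $I_0$, some $\theta>0$ and some compact selfadjoint $K$,
\begin{equation}\label{mourre}
g_{I_0}(\la V\ra)\,\im[\la V\ra,A]\,g_{I_0}(\la V\ra)\ge\theta\,g_{I_0}(\la V\ra)^2+K .
\end{equation}
\end{itemize}

\begin{theorem}\label{thm:main}
Under Assumptions {\rm I--III} there are $\epsilon_0>0$ and an index $\tM$ with the following property. Let $W\in C^0(\T,\cA_0)$ have selfadjoint values and satisfy
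\begin{equation}\label{small}
\sup_{t\in\T}\wp^0_\tM(W(t))\le\epsilon_0 .
\end{equation}
Then there is a closed subspace $\cN\subsetneq\cH$ such that every solution of
\begin{equation}\label{eq.ab}
\im\pa_t\psi=\big(K_0+V(t)+W(t)\big)\psi
\end{equation}
with $\psi(0)\in\cH\setminus\cN$ satisfies, for some $\kappa>0$ and $T\ge1$,
\begin{equation}\label{mass}
\norm{\mathbf 1_{(\kappa t,\infty)}(K_0)\,\psi(t)}_0\ge\kappa\,\norm{\psi(0)}_0\qquad\forall t\ge T .
\end{equation}
For every $r>0$ the set $\cH^r\setminus\cN$ is open and dense in $\cH^r$. Each solution starting in it stays in $\cH^r$ and satisfies, for some $C>0$,
\begin{equation}\label{growth}
\norm{\psi(t)}_r\ge C\la t\ra^r\qquad\forall t\ge T,\qquad\text{where }\la t\ra:=\sqrt{1+t^2}.
\end{equation}
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item Our assumptions are implied by those of \cite{Mas22}. Hence Theorem \ref{thm:main} contains both main results of that paper, Theorem 2.7 (the case $W=0$) and Theorem 2.8. That continuity in time is enough was already noted in \cite{Mas23,LMR}.

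\item The conclusion is stronger than in \cite{Mas22}, where solutions are constructed for each $r$ separately. Here $\cN$ does not depend on $r$, and it cannot contain the dense subspace $\cH^\infty$. So a single smooth solution satisfies \eqref{growth} for all $r>0$.

\item The exponent in \eqref{growth} cannot be improved, because of the upper bounds of \cite{MR}.

\item The assumptions are verified in \cite[Section 4]{Mas22} for classes of perturbations of the harmonic oscillator on $\R$ and of the half-wave equation on $\T$. In all those examples the optimal growth thus occurs for an open dense set of initial data.
\end{enumerate}

\section{Proof of the abstract result}

We first choose the energy cutoff, then show that the observable is almost monotone, and finally deduce the theorem. Two standard facts of functional calculus are proved in Appendix \ref{app:fc}.

Setting $\psi(t)=e^{-\im tK_0}\phi(t)$ turns \eqref{eq.ab} into
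\begin{equation}\label{eq.int}
\im\pa_t\phi=\fV(t)\phi,\qquad \fV(t):=e^{\im tK_0}\big(V(t)+W(t)\big)e^{-\im tK_0},
\end{equation}
and does not affect \eqref{mass} or \eqref{growth}. By Assumption II, $e^{2\pi\im K_0}$ is a scalar and $\fV\in C^0(\T,\cA_0)$. Thus \eqref{eq.int} is a linear ordinary differential equation with bounded coefficients in each $\cH^r$. Its flow $U(t)$ preserves these spaces and is unitary on $\cH$. We put
\[
H:=\frac1{2\pi}\int_0^{2\pi}\fV(t)\,\di t=\la V\ra+\la W\ra,\qquad Q:=\im[H,A],\qquad c:=\frac\theta6 .
\]
Both $H$ and $Q$ are selfadjoint elements of $\cA_0$.

\subsection{A strict Mourre estimate}

\begin{proposition}\label{prop:mourre}
There are $\epsilon_0$, $\tM$ and $g\in C_c^\infty(\R,[0,1])$ such that, whenever \eqref{small} holds, the operator $G:=g(H)$ satisfies
\begin{equation}\label{strict}
G\ne0,\qquad GQG\ge3c\,G^2 .
\end{equation}
\end{proposition}

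We rewrite \eqref{mourre} as an inequality without cutoffs, whose stability is evident. Reformulations of this kind are standard in Mourre theory; compare \cite[Chapter 7]{ABG}.

\begin{proof}
Let $H_0=\la V\ra$ and $Q_0=\im[H_0,A]$. The set $\sigma(H_0)\cap I_0$ is uncountable, so it contains a point $\mu$ which is not an eigenvalue of $H_0$. We claim that for some $L>0$
\begin{equation}\label{quadratic}
Q_0+L(H_0-\mu)^2\ge5c .
\end{equation}
Otherwise there are unit vectors $u_n$ with
\[
\la Q_0u_n,u_n\ra+n\norm{(H_0-\mu)u_n}_0^2<5c .
\]
As $Q_0$ is bounded, $(H_0-\mu)u_n\to0$. Every weak limit point of $(u_n)$ lies in $\ker(H_0-\mu)=\{0\}$, so $u_n\rightharpoonup0$ and $Ku_n\to0$. Also $g_{I_0}(H_0)u_n-u_n\to0$, because $|g_{I_0}(x)-1|\le C|x-\mu|$. Now \eqref{mourre} gives $\liminf\la Q_0u_n,u_n\ra\ge6c$, a contradiction.

The map $B\mapsto\norm B+\norm{[B,A]}$ is a continuous seminorm on $\cA_0$. By Assumption II (ii) there is therefore an index $\tM$ such that
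\[
\norm{H-H_0}+\norm{Q-Q_0}\le C\sup_t\wp^0_\tM(W(t)).
\]
Let $\delta=\sqrt{c/L}$. For $\epsilon_0$ small enough, \eqref{small} and \eqref{quadratic} imply
\[
\norm{H-H_0}<\delta,\qquad Q+L(H-\mu)^2\ge4c .
\]
Choose $g$ positive on $(\mu-\delta,\mu+\delta)$ and zero elsewhere. Since $\mu\in\sigma(H_0)$, the first inequality shows that $\sigma(H)$ meets this interval, so $G\ne0$. The second gives $GQG\ge(4c-L\delta^2)G^2=3c\,G^2$.
\end{proof}

\subsection{An almost monotone observable}

From now on $W$ is fixed and satisfies \eqref{small}. Let $\cF$ be the set of smooth real functions on $\R$ which vanish near $0$ and have compactly supported derivative. For $f\in\cF$ and $t\ge1$ we write
\[
f_t:=f(A/t),\qquad f'_t:=f'(A/t).
\]
The symbol $O(t^{-k})$ denotes an operator on $\cH$ of norm at most $Ct^{-k}$ for $t\ge1$.

Take a real $\eta\in C_c^\infty((c,2c))$ with $\int\eta^2=1$, and let $\chi(x)=\int_{-\infty}^x\eta^2$. Then $\eta,\chi\in\cF$, and $\chi=1$ on $[2c,\infty)$. Our observable is
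\[
\Phi_t:=G\chi_tG,\qquad 0\le\Phi_t\le1 .
\]

\begin{proposition}[Almost monotonicity]\label{prop:mono}
There is $C_0>0$ such that every solution of \eqref{eq.int} in $\cH$ satisfies
\begin{equation}\label{mono}
\la\Phi_t\phi(t),\phi(t)\ra\ge\la\Phi_s\phi(s),\phi(s)\ra-\frac{C_0}s\,\norm{\phi(0)}_0^2\qquad\forall\, t\ge s\ge1 .
\end{equation}
\end{proposition}

We first estimate the commutators of $\Phi_t$. For $m\in\Z$ let
\[
\cB_m:=\bigcap_{k\in\Z}\cL(\cH^k,\cH^{k-m})\supseteq\cA_m .
\]
Lemmas \ref{lem:G} and \ref{lem:exp} give, for $B,B'\in\cA_0$ and $f\in\cF$,
\begin{gather}
G\in\cB_0,\qquad[B,G]\in\cB_{-1},\qquad[B',[B,G]]\in\cB_{-2},\label{commG}\\
[B,f_t]=t^{-1}f'_t\,[B,A]+O(t^{-2}),\qquad[G,f_t]=O(t^{-1}).\label{commf}
\end{gather}
These bounds, and those of the next lemma, are uniform for $B,B'$ in bounded subsets of $\cA_0$.

\begin{lemma}\label{lem:double}
For $f\in\cF$ and $B,B'\in\cA_0$,
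\[
[B,Gf_tG]=O(t^{-1}),\qquad[B',[B,Gf_tG]]=O(t^{-2}).
\]
\end{lemma}

\begin{proof}
Let $S\in\cB_{-j}$ and $S'\in\cB_{-k}$, with $j,k\ge0$. The operators $SA^j$ and $A^kS'$ are bounded on $\cH$. The function $h(x)=x^{-j-k}f(x)$ is bounded, since $f$ vanishes near $0$. Hence
\begin{equation}\label{gain}
Sf_tS'=t^{-j-k}\,(SA^j)\,h(A/t)\,(A^kS')=O(t^{-j-k}).
\end{equation}
The same holds for $f'$, which also lies in $\cF$. By \eqref{commG}--\eqref{gain}, each term of
\[
[B,Gf_tG]=[B,G]f_tG+G[B,f_t]G+Gf_t[B,G]
\]
is $O(t^{-1})$. Commute once more with $B'$, and sort the nine resulting terms by the number of commutators falling on $f_t$.

If there is none, the term is $Sf_tS'$ with $j+k=2$, and \eqref{gain} applies.

If there is one, say with $B$, then $j+k=1$ and the term is
\[
S[B,f_t]S'=t^{-1}Sf'_t\,\big([B,A]S'\big)+O(t^{-2})=O(t^{-2}).
\]

If there are two, the term is $G[B',[B,f_t]]G$, and
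\[
[B',[B,f_t]]=t^{-1}[B',f'_t]\,[B,A]+t^{-1}f'_t\,[B',[B,A]]+O(t^{-2}).
\]
The first summand is $O(t^{-2})$ by \eqref{commf}. So is the second, by \eqref{gain}, because $[B',[B,A]]\in\cA_{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
{\sc Step 1:} \emph{the averaged flow.} By the spectral theorem $t\mapsto\Phi_t$ is $C^1$ in norm, and
\begin{equation}\label{dPhi}
\pa_t\Phi_t=t^{-1}Gf_tG,\qquad f(x):=-x\,\eta(x)^2,\quad f\in\cF .
\end{equation}
Since $H$ commutes with $G$, \eqref{commf} gives $\im[H,\Phi_t]=t^{-1}G\eta_t^2QG+O(t^{-2})$. Again by \eqref{commf}, $\eta_t$ commutes with $G$ and with $Q$ up to $O(t^{-1})$. Therefore
\begin{equation}\label{averaged}
\pa_t\Phi_t+\im[H,\Phi_t]
=\frac1t\,\eta_t\,G(Q-2c)G\,\eta_t+\frac1t\,G\Big(2c-\frac At\Big)\eta_t^2\,G+O(t^{-2}).
\end{equation}
The first term on the right is nonnegative by \eqref{strict}. The second is nonnegative because $\eta$ is supported in $(c,2c)$.

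\smallskip\noindent
{\sc Step 2:} \emph{the true flow.} Define the selfadjoint operators
\[
Y(t):=\int_0^t\big(\fV(\tau)-H\big)\,\di\tau,\qquad\Psi_t:=\Phi_t-\im[Y(t),\Phi_t].
\]
The maps $\fV$ and $Y$ are continuous and periodic, hence bounded in $\cA_0$. So $\Psi_t=\Phi_t+O(t^{-1})$ by Lemma \ref{lem:double}. From $\pa_tY=\fV-H$ we obtain the identity
\[
\pa_t\Psi_t+\im[\fV,\Psi_t]
=\big(\pa_t\Phi_t+\im[H,\Phi_t]\big)-\im[Y,\pa_t\Phi_t]+[\fV,[Y,\Phi_t]].
\]
The last two terms are $O(t^{-2})$, by \eqref{dPhi} and Lemma \ref{lem:double}. Together with \eqref{averaged} this yields
\[
\frac{\di}{\di t}\la\Psi_t\phi(t),\phi(t)\ra
=\big\la(\pa_t\Psi_t+\im[\fV,\Psi_t])\phi(t),\phi(t)\big\ra\ge-\frac C{t^2}\norm{\phi(0)}_0^2 .
\]
Integrating from $s$ to $t$ and replacing $\Psi$ by $\Phi$ at both endpoints gives \eqref{mono}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

To use \eqref{mono} we must know that $\Phi_s$ is not itself small. This follows from the virial identity for $H$.

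\begin{lemma}\label{lem:nonzero}
One has $\liminf_{t\to\infty}\norm{\Phi_t}>0$.
\end{lemma}

\begin{proof}
Since $G\ne0$, there is $v\in\cH^\infty$ with $\norm{Gv}_0=1$. The unit vectors $u(t):=e^{-\im tH}Gv$ lie in $\cH^\infty$ and in the range of $G$, and
\[
e^{\im tH}Au(t)=Au(0)+\int_0^te^{\im sH}Qu(s)\,\di s .
\]
Take the norm of this identity, and also its scalar product with $u(0)$. Using \eqref{strict} we get, for $t\ge1$,
\[
\norm{Au(t)}_0\le Ct,\qquad\la Au(t),u(t)\ra\ge3ct-C .
\]
As $x\le2ct+x\,\chi(x/t)$ for all real $x$, it follows that
\[
ct-C\le\la Au(t),\chi_tu(t)\ra\le Ct\,\norm{\chi_tu(t)}_0 .
\]
Thus $\liminf\norm{\chi_tu(t)}_0>0$. Finally
\[
\norm{\chi_tu(t)}_0^2\le\la\chi_tu(t),u(t)\ra=\la\Phi_te^{-\im tH}v,e^{-\im tH}v\ra\le\norm{\Phi_t}\,\norm v_0^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t\to\infty$ and then $s\to\infty$ in \eqref{mono}. This shows that the limit
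\[
q(u):=\lim_{t\to\infty}\la\Phi_tU(t)u,U(t)u\ra=\lim_{t\to\infty}\norm{\Phi_t^{1/2}U(t)u}_0^2
\]
exists for every $u\in\cH$. Since $\sqrt q$ is a seminorm bounded by $\norm\cdot_0$, the set $\cN:=\{u:q(u)=0\}$ is a closed subspace.

By Lemma \ref{lem:nonzero} there is $s\ge1$ with $\norm{\Phi_s}>C_0/s$. Pick a unit vector $w$ with $\la\Phi_sw,w\ra>C_0/s$. Then $q(U(s)^{-1}w)>0$ by \eqref{mono}, so $\cN\ne\cH$. As $\cH^r$ is dense in $\cH$, the subspace $\cN\cap\cH^r$ is proper and closed in $\cH^r$. Its complement is therefore open and dense.

Now let $u\notin\cN$ be a unit vector, and put $\phi(t)=U(t)u$ and $P_t=\mathbf 1_{(\kappa t,\infty)}(K_0)$. By \eqref{gain} we have $\norm{\Phi_tK_0^{-1}}\le C_1/t$, hence $\norm{\Phi_t(1-P_t)}\le C_1\kappa$. For all large $t$,
\[
\tfrac12\,q(u)\le\norm{\Phi_t\phi(t)}_0\le C_1\kappa+\norm{P_t\phi(t)}_0 .
\]
The choice $\kappa=q(u)/(2C_1+2)$ gives \eqref{mass}. If moreover $u\in\cH^r$, then $\phi(t)\in\cH^r$ for all $t$, and for large $t$
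\[
\norm{\phi(t)}_r\ge(\kappa t)^r\norm{P_t\phi(t)}_0\ge\kappa^{r+1}t^r ,
\]
which gives \eqref{growth}.
\end{proof}

\appendix

\section{Functional calculus}\label{app:fc}

We prove here the standard estimates \eqref{commG} and \eqref{commf}; see \cite{ABG,DG} for more general results of this type. Both follow from Fourier inversion and from Duhamel's formula
\begin{equation}\label{duhamel}
[X,e^{\im sZ}]=\im\int_0^se^{\im(s-\tau)Z}\,[X,Z]\,e^{\im\tau Z}\,\di\tau,
\end{equation}
which is obtained by differentiating $e^{\im(s-\tau)Z}Xe^{\im\tau Z}$ in $\tau$.

\begin{lemma}\label{lem:G}
Let $H\in\cA_0$ be selfadjoint, $g\in C_c^\infty(\R)$ and $G=g(H)$. For $X\in\cA_m$ and $X'\in\cA_n$,
\[
G\in\cB_0,\qquad[X,G]\in\cB_{m-1},\qquad[X',[X,G]]\in\cB_{m+n-2},
\]
with bounds uniform for $X,X'$ in bounded sets.
\end{lemma}

\begin{proof}
We have $G=\int\hat g(s)e^{\im sH}\di s$ with $\hat g$ a Schwartz function. So it suffices to prove the three claims for $e^{\im sH}$, with bounds polynomial in $s$. The operator $H$ is bounded on each $\cH^k$, which justifies \eqref{duhamel} for $Z=H$.

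For $k\ge1$ we have $[K_0^k,H]\in\cA_{k-1}$, and \eqref{duhamel} gives
\[
\norm{e^{\im sH}u}_k\le\norm u_k+C_k|s|\sup_{|\tau|\le|s|}\norm{e^{\im\tau H}u}_{k-1}.
\]
By induction and duality, $\norm{e^{\im sH}}_{\cL(\cH^k)}\le C_k\la s\ra^{|k|}$ for all $k\in\Z$. This is the first claim. The second follows from it and \eqref{duhamel}, since $[X,H]\in\cA_{m-1}$.

For the third, commute $X'$ with the integrand of \eqref{duhamel}. If the commutator falls on one of the exponentials, the second claim applies. If it falls on the middle factor, we use $[X',[X,H]]\in\cA_{m+n-2}$.
\end{proof}

To use \eqref{duhamel} with $Z=A$ we need $\cH^\infty$ to be a core for $A$. Nelson's commutator theorem \cite[Theorem X.37]{RS} says that a symmetric operator $A$ is essentially selfadjoint on a core of $K_0$ if, on that core,
\[
\norm{Au}_0\le C\norm u_1,\qquad|\la Au,K_0u\ra-\la K_0u,Au\ra|\le C\norm u_{1/2}^2 .
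\]
Both bounds hold on $\cH^\infty$, because $A$ and $[A,K_0]$ belong to $\cA_1$. Consequently, if $X$ and $[X,A]$ belong to $\cB_0$, then $X$ preserves $D(A)$ and \eqref{duhamel} holds with $Z=A$.

\begin{lemma}\label{lem:exp}
Let $f\in\cF$, and let $B$, $[B,A]$ and $[[B,A],A]$ belong to $\cB_0$. Then
\[
\big\Vert[B,f_t]-t^{-1}f'_t\,[B,A]\big\Vert\le C_f\,t^{-2}\,\norm{[[B,A],A]} .
\]
In particular this applies to every $B\in\cA_0$ and, by Lemma \ref{lem:G}, to $B=G$.
\end{lemma}

\begin{proof}
Let $b=\norm{[[B,A],A]}$. Formula \eqref{duhamel} with $X=[B,A]$ gives $\norm{[[B,A],e^{\im\tau A}]}\le b|\tau|$. Inserting this into \eqref{duhamel} with $X=B$, we find
\begin{equation}\label{taylor}
\big\Vert[B,e^{\im sA}]-\im s\,e^{\im sA}[B,A]\big\Vert\le\tfrac12\,b\,s^2 .
\end{equation}
Write $f'(x)=\int\rho(s)e^{\im sx}\di s$ with $\rho$ a Schwartz function. Then
\[
f(x)=f(0)+\int_\R\rho(s)\,\frac{e^{\im sx}-1}{\im s}\,\di s,
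\qquad\text{so}\qquad
[B,f_t]=\int_\R\frac{\rho(s)}{\im s}\,[B,e^{\im sA/t}]\,\di s
\]
on $D(A)$. Apply \eqref{taylor} with $s/t$ in place of $s$. The claim follows, with $C_f=\frac12\int|s\rho(s)|\,\di s$.
\end{proof}

\end{document}
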